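\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[letterpaper,margin=1.4in]{geometry}
\swapnumbers
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\h}{\mathrm{h}}
\newcommand{\tqed}{\leavevmode\unskip\penalty9999\hbox{}\nobreak\hfill\quad\hbox{$\triangleleft$}}

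\begin{document}

\title{The rate of convergence in the Segal conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the exponential rate at which the order of a virtual $G$-set grows
in the stable cohomotopy of the skeleta of $BG$, for every finite group $G$.
This extends theorems of Landweber, Iriye, and Balderrama--Hou--Zhang beyond
cyclic groups, with bounded error wherever the rate is nonzero. We deduce that
the Segal conjecture converges linearly in degree zero if and only if all Sylow
subgroups of $G$ are abelian. An appendix constructs the finite equivariant
spectra needed for the upper bound.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a finite group. A finite $G$-set gives a finite covering of $BG$, and
so, by way of the transfer, a stable cohomotopy class. This defines ring maps
\[
A(G)\rightarrow \pi^0(B_kG),
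\]
where $A(G)$ is the Burnside ring and $B_kG$ is the $k$-skeleton of a finite
type model of $BG$. Write $I=I(G)$ for the augmentation ideal. The \emph{Segal
conjecture}, proved by Carlsson \cite{Car}, identifies $\lim_k\pi^0(B_kG)$ with
the completion $A(G)^\wedge_I$.

This theorem does not say which skeleton is needed to see a given element. That
information is recorded by the \emph{skeletal filtration}
\[
F_k(G)=\ker\left(A(G)\rightarrow\pi^0(B_kG)\right),
\]
the analogue of Atiyah's filtration of the representation ring \cite{Ati}. The
problem of describing $F_k(G)$ is older than the Segal conjecture. When $G=C_2$,
an element lies in $F_k(G)$ exactly when it extends to a stable equivariant map
$S^{(k+1)\sigma}\rightarrow S^0$, where $\sigma$ is the sign representation. The
possible degrees of such maps on fixed points were conjectured by Bredon
\cite{Bre} and determined by Landweber \cite{Lan}. Iriye \cite{Iri} treated
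$C_p$; see also Mahowald--Ravenel \cite{MR}. More recently,
Balderrama--Hou--Zhang \cite{BHZ} treated $C_{p^n}$.

For cyclic groups, the answer is governed by topological $K$-theory. This cannot
continue, because for any other group the map from $A(G)$ to the representation
ring has a kernel. There are qualitative detection theorems beyond the cyclic
case \cite{Lai,Str,HKR}, but we know of no noncyclic $p$-group for which even
the rate of growth of $F_k(G)$ has been found. This leads to the question: how
fast does the Segal conjecture converge?

We answer this in terms of marks. For $x\in A(G)$ and $H\subset G$, let
$x_H\in\bbZ$ be the virtual number of $H$-fixed points of $x$. If $x\in I$, then
its image in $\pi^0(B_kG)$ has finite order, which we denote by $\ord_k(x)$.
Write $\nu_p$ for the $p$-adic valuation. For a nontrivial abelian $p$-group
$H$, with subgroup $H^p$ of $p$th powers, set
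\[
d(H)=2\left(|H|-|H^p|\right).
\]

\begin{theorem}[Subsection \ref{ssec:orders}]\label{thm:main}
Fix $x\in I(G)$ and a prime $p$.
\begin{enumerate}
\item Suppose that $x_H\neq0$ for some abelian $p$-subgroup $H$, and let $d$ be
the least value of $d(H)$ among such subgroups. Then
\[
\nu_p(\ord_k(x))=\frac{k}{d}+O(1).
\]
\item Suppose that $x_H=0$ for all abelian $p$-subgroups $H$, but not for all
$p$-subgroups. Then $\nu_p(\ord_k(x))$ tends to infinity, but is $o(k)$.
\item If $x_H=0$ for all $p$-subgroups $H$, then $\nu_p(\ord_k(x))=0$.
\tqed
\end{enumerate}
\end{theorem}

Informally, on the part of $A(G)$ supported at an abelian subgroup $H$, each
factor of $p$ is worth $d(H)$ dimensions of $BG$. The content of the theorem is
(1) and the upper bound in (2). Part (3) is formal, and the divergence in (2) is
Carlsson's theorem.

The number $d(H)$ arises in two independent ways. Suppose that $H$ has rank $r$,
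and let $V\subset H$ be its largest elementary abelian subgroup. Then
\[
d(H)=[H:V]\cdot(2p^r-2).
\]
The second factor comes from a vanishing line of slope $1/|v_r|$ in an Adams
spectral sequence. The first comes from the norm $N_V^H$, which multiplies
skeletal filtration by the index and does not change the top mark. Together
these give the upper bound. On the other hand, in the ring of level $H$
structures at height $r$, the prime $p$ is a unit multiple of a product of
$d(H)/2$ Euler classes. This gives the lower bound.

Several ingredients are borrowed. The use of vanishing lines for finite
complexes to bound $p$-torsion follows Burklund \cite{Bur}. The complexes we use
come from Jeff Smith's construction \cite[Appendix C]{Rav}, applied to lens
spaces as by Kuhn--Lloyd \cite{KL}; finite equivariant spectra with the same
chromatic behavior appear in \cite{BHN}. Level structures are due to Drinfeld
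\cite{Dri}, and their role in detecting marks goes back to \cite{Str,HKR}.

Some questions remain. We do not find the true growth in case (2), and our
constants are not explicit. We also work only in degree zero, and make no claim
about the Bredon--L\"offler conjecture \cite{BG} in positive stems.

\subsection{Applications}

The same estimates describe the whole filtration.

\begin{theorem}[Subsection \ref{ssec:filtration}]\label{thm:filtration}
There are a constant $C$ and a function $\epsilon(k)=o(k)$, depending only on
$G$, such that the following hold for all $x\in I(G)$ and $k\geq0$.
\begin{enumerate}
\item If $x\in F_k(G)$, then $\nu_p(x_H)\geq k/d(H)-C$ for every prime $p$ and
every nontrivial abelian $p$-subgroup $H$.
\item Suppose that, for every prime $p$, we have $\nu_p(x_H)\geq k/d(H)+C$ for
all nontrivial abelian $p$-subgroups $H$, and $\nu_p(x_H)\geq\epsilon(k)$ for
all nonabelian $p$-subgroups $H$. Then $x\in F_k(G)$.
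\tqed
\end{enumerate}
\end{theorem}

If the Sylow subgroups of $G$ are abelian, this determines $F_k(G)$ up to
bounded index. One always has $I^{k+1}\subset F_k(G)$, and Carlsson's theorem
implies that each $I^k$ contains some $F_m(G)$. We can now say when $m$ may be
taken linear in $k$.

\begin{cor}[Subsection \ref{ssec:filtration}]\label{cor:linear}
There is an integer $c$ with $F_{ck}(G)\subset I^k$ for all $k\geq1$ if and only
if every Sylow subgroup of $G$ is abelian.
\tqed
\end{cor}

\begin{example}
Let $V=C_2\times C_2$, with subgroups $H_1,H_2,H_3$ of order $2$, and let
\[
x=2[V/V]-[V/H_1]-[V/H_2]-[V/H_3]+[V/e].
\]
This is zero in the representation ring, so $K$-theory does not see it. Its only
nonzero mark is $x_V=2$, and therefore $\ord_k(x)=2^{k/6+O(1)}$.
\tqed
\end{example}

\begin{example}
Inflate the same element along $Q_8\rightarrow V$. Its order on $B_kQ_8$ is
unbounded, but is only $2^{o(k)}$. As $Q_8$ acts freely on the sphere
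$S(m\bbH)$, this may be restated in the terms used by Bredon. There are stable
$Q_8$-maps $S^{m\bbH}\rightarrow S^0$ which have degree $2^{o(m)}$ on
$Q_8$-fixed points, and degree $0$ on the fixed points of every proper
nontrivial subgroup.
\tqed
\end{example}

Theorem \ref{thm:main} extends to stable maps between classifying spaces. For a
finite group $K$, let $A(G,K)$ be the Grothendieck group of finite
$(G,K)$-bisets on which $K$ acts freely. This is an $A(G)$-module, and it maps
to the group of stable maps $B_kG_+\rightarrow BK_+$. For $x\in A(G,K)$,
interpret ``$x_H\neq0$'' to mean that $x$ is not killed by the primitive
idempotent $e_H\in A(G)\otimes\bbQ$ associated to $H$.

\begin{theorem}[Subsection \ref{ssec:orders}]\label{thm:maps}
With this convention, Theorem \ref{thm:main} holds for every $x\in A(G,K)$
satisfying $x_e=0$.
\tqed
\end{theorem}

\subsection{Organization}

In Section \ref{sec:skeletal}, we reduce the problem to one element of $A(H)$
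for each $p$-group $H$, and describe the effect of norms. We bound the order of
this element from above in Section \ref{sec:upper} and from below in Section
\ref{sec:lower}. The theorems above are assembled in Section \ref{sec:proofs}.
Appendix \ref{app:complex} constructs the finite spectra used in Subsection
\ref{ssec:elementary}, and does not depend on the rest of the paper.

\section{The skeletal filtration of the Burnside ring}\label{sec:skeletal}

This section collects the formal properties of $F_k(G)$. We identify $A(G)$ with
$\pi_0^GS$, so that $x_H$ is the degree of $\Phi^Hx$. We write $E_kG$ for the
$k$-skeleton of $EG$, so that $\pi^0(B_kG)=[E_kG_+,S]^G$.

\subsection{Preliminaries}

Every free $G$-complex of dimension at most $k$ maps to $E_kG$. Thus $F_k(G)$ is
the ideal of elements which vanish on all such complexes, and it does not depend
on the model of $BG$. For $H\subset G$, the complex $E_kG$ is a model of $E_kH$.
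Hence restrictions and transfers preserve $F_k$. Elements of $I$ vanish on
$B_0G$, so $I^{k+1}\subset F_k(G)$.

\begin{lemma}\label{lem:sylow}
Let $P\subset G$ be a Sylow $p$-subgroup. An element of $A(G)$, or of $A(G,K)$,
vanishes $p$-locally on $B_kG$ if and only if its restriction vanishes
$p$-locally on $B_kP$.
\end{lemma}
\begin{proof}
The composite $\tr_P^G\res^G_P$ is multiplication by $[G/P]$. In $\pi^0(B_kG)$,
this is the sum of the integer $[G:P]$ and a nilpotent element. It is therefore
a $p$-local unit.
\end{proof}

Marks embed $A(G)$ in the ring of integer-valued functions on conjugacy classes
of subgroups, and the image contains all functions divisible by $|G|$
\cite[Chapter 1]{tD}. So there is an element $\theta_G\in A(G)$ with mark $|G|$
at $G$ and mark $0$ at every proper subgroup. It satisfies
\begin{equation}\label{eq:theta}
x\cdot\theta_G=x_G\cdot\theta_G\qquad\text{for all }x\in A(G).
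\end{equation}
The transfer $\tr_H^G\theta_H$ has mark $|N_GH|$ at conjugates of $H$ and mark
$0$ elsewhere. In other words,
\begin{equation}\label{eq:idempotent}
\tr_H^G\theta_H=|N_GH|\cdot e_H.
\end{equation}

If $G$ is a nontrivial $p$-group, then
$|G|^k\theta_G=\theta_G^{k+1}\in F_k(G)$. We may therefore define
\[
\beta_G(k)=\min\{j\geq0:p^j\theta_G\in F_k(G)\}.
\]
This minimum may be tested $p$-locally.

\begin{lemma}\label{lem:criterion}
Let $x\in I(G)$. Suppose that $\nu_p(x_H)\geq\beta_H(k)+\nu_p(|G|)$ for every
prime $p$ and every nontrivial $p$-subgroup $H$. Then $x\in F_k(G)$.
\end{lemma}
\begin{proof}
It suffices to show that $x$ vanishes $p$-locally for each $p$. By Lemma
\ref{lem:sylow}, we may restrict to a Sylow $p$-subgroup $P$. By
\eqref{eq:idempotent},
\[
\res^G_Px=\sum_{(H)\neq(e)}\frac{x_H}{|N_PH|}\tr_H^P\theta_H,
\]
where the sum is over conjugacy classes of subgroups of $P$. Each coefficient is
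an integer divisible by $p^{\beta_H(k)}$, so each term lies in $F_k(P)$.
\end{proof}

\subsection{Norms}

Let $H\subset G$ have index $n$. We use the norm $N_H^G$ of
Hill--Hopkins--Ravenel \cite{HHR}, which refines that of Evens \cite{Eve}. It
preserves the unit and commutes with suspension spectra, and there is a natural
equivalence $\Phi^GN_H^G\simeq\Phi^H$. In particular, it induces a function
$N_H^G\colon A(H)\rightarrow A(G)$ with $(N_H^Gx)_G=x_H$.

\begin{prop}\label{prop:norm}
We have $N_H^G(F_m(H))\subset F_{n(m+1)-1}(G)$. If $G$ is a $p$-group and $H$ is
nontrivial, then
\[
\beta_G(k)\leq\beta_H(\lfloor k/n\rfloor)+\nu_p(|H|).
\]
\end{prop}
\begin{proof}
Let $Y$ be the cofiber of $E_mH_+\rightarrow S^0$. Its underlying space is
$m$-connected. An element $x\in F_m(H)$ extends over $S^0\rightarrow Y$, and so
$N_H^Gx$ extends over $S^0\rightarrow N_H^GY$. The underlying space of $N_H^GY$
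is $Y^{\wedge n}$, which is $(n(m+1)-1)$-connected. If $Z$ is a free $G$-complex
of dimension at most $n(m+1)-1$, then $Z_+\rightarrow S^0\rightarrow N_H^GY$ is
null by obstruction theory. Thus $N_H^Gx$ vanishes on $Z$.

Now take $m=\lfloor k/n\rfloor$, so that $n(m+1)-1\geq k$. Take
$x=p^j\theta_H$ with $j=\beta_H(m)$. By \eqref{eq:theta},
\[
p^j|H|\cdot\theta_G=N_H^G(x)\cdot\theta_G\in F_k(G).\qedhere
\]
\end{proof}

\section{Upper bounds}\label{sec:upper}

We now bound $\beta_G(k)$ from above for a nontrivial $p$-group $G$. The abelian
and nonabelian cases use different Adams spectral sequences.

\subsection{Elementary abelian groups}\label{ssec:elementary}

Let $V$ be elementary abelian of rank $r\geq1$, and let $\calA$ be the mod $p$
Steenrod algebra. The following is proved in Appendix \ref{app:complex}.

\begin{prop}\label{prop:complex}
There is a retract $X$ of a finite $p$-local $V$-spectrum with the following
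properties.
\begin{enumerate}
\item $H_\ast(\Phi^VX;\bbQ)\neq0$.
\item The local system $H\bbF_p\otimes X$ of $H\bbF_p$-modules on $BV$ is a
retract of a constant local system.
\item There is a constant $c_0$ such that
$\Ext_\calA^{f,w}(H^\ast X,\bbF_p)=0$ whenever $w-f<(2p^r-2)f-c_0$.
\tqed
\end{enumerate}
\end{prop}

\begin{prop}\label{prop:elementary}
We have $\beta_V(k)\leq k/(2p^r-2)+O(1)$.
\end{prop}
\begin{proof}
Work $p$-locally, and let $X$ be as above. Rationally, maps between compact
$V$-spectra may be prescribed independently on each geometric fixed point
spectrum \cite[Appendix A]{GM}. By (1), there are then an integer $q$ and
rational maps $S^q\rightarrow X\rightarrow S^q$ with composite $e_V$. Clearing
denominators, we obtain $V$-maps
\[
S\rightarrow\Sigma^{-q}X\rightarrow S
\]
whose composite is $m\theta_V$ for some integer $m\neq0$. These do not depend on
$k$. Set
\[
Y_k=F(E_kV_+,\Sigma^{-q}X)^V.
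\]
This is a finite $p$-local spectrum. The class of $m\theta_V$ in $\pi^0(B_kV)$
is the image of an element $y\in\pi_0Y_k$.

The skeleta of $E_kV$ give a finite filtration of $Y_k$, and thus a spectral
sequence
\[
H^a(B_kV;H_bX)\Rightarrow H_{b-a-q}Y_k
\]
of comodules over the dual Steenrod algebra. Its underlying spectral sequence of
vector spaces depends only on the local system $H\bbF_p\otimes X$. By (2), the
coefficients are untwisted and the spectral sequence collapses. It follows that
$H^\ast Y_k$ has a finite filtration by $\calA$-submodules, whose quotients are
sums of copies of $\Sigma^{-a-q}H^\ast X$ with $0\leq a\leq k$.

By (3), the Adams $E_2$-page for $Y_k$ therefore vanishes in stem $0$ in every
filtration $f$ with $(2p^r-2)f>k+q+c_0$. The element $p^jy$ has Adams filtration
at least $j$, and the Adams filtration of $\pi_0Y_k$ is Hausdorff. So $p^jy=0$,
and hence $p^jm\theta_V$ vanishes on $B_kV$, as soon as $(2p^r-2)j>k+q+c_0$.
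\end{proof}

\subsection{Abelian groups}

The norm carries this bound to all abelian groups with only a bounded loss.

\begin{prop}\label{prop:abelian}
If $G$ is a nontrivial abelian $p$-group, then $\beta_G(k)\leq k/d(G)+O(1)$.
\end{prop}
\begin{proof}
Let $V\subset G$ be the kernel of the $p$th power map, and let $r$ be its rank.
Then $[G:V]=|G^p|$, and
\[
[G:V]\cdot(2p^r-2)=2(|G|-|G^p|)=d(G).
\]
Now combine Propositions \ref{prop:norm} and \ref{prop:elementary}.
\end{proof}

\subsection{Nonabelian groups}

Here we use the following form of the nilpotence theorem \cite{DHS}, which is
due to Hopkins and Smith. See \cite[Appendix B]{BHS} and \cite{Mat}.

\begin{theorem}\label{thm:curve}
There is a function $g(k)=o(k)$ with the following property. If $Y$ is a
$p$-local spectrum with $\pi_iY=0$ for $i<-k$, then every element of $\pi_0Y$
of $BP$-Adams filtration at least $g(k)$ is zero.
\qed
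\end{theorem}

\begin{prop}\label{prop:nonabelian}
If $G$ is a nonabelian $p$-group, then $\beta_G(k)=o(k)$.
\end{prop}
\begin{proof}
We first show that a power of $\theta_G$ vanishes in $BP^0(BG)$, using Quillen's
flag manifold argument as in \cite{HKR,MNN}. Let $Z$ be the manifold of complete
flags in a faithful unitary representation of $G$. Its isotropy groups are
abelian, and hence proper. So $\theta_G$ vanishes on every orbit in $Z$. By
induction over skeleta, $\theta_G^N$ vanishes in $[Z_+,S]^G$ for $N=\dim Z+1$.
The projective bundle theorem shows that
$BP^\ast(BG)\rightarrow BP^\ast(Z_{\h G})$ is injective. Thus $\theta_G^N$ maps
to zero in $BP^0(BG)$.

Let $J$ be the fiber of $S_{(p)}\rightarrow BP$. We have shown that
$\theta_G^N\colon\Sigma^\infty_+BG\rightarrow S_{(p)}$ lifts to $J$. It follows
that $\theta_G^{Nf}$ lifts to $J^{\otimes f}$. Its restriction to $B_kG$ is
therefore an element of filtration at least $f$ in
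$\pi_0F(\Sigma^\infty_+B_kG,S_{(p)})$. This function spectrum has no homotopy
below degree $-k$. By Theorem \ref{thm:curve}, the element
$\theta_G^{Nf}=|G|^{Nf-1}\theta_G$ vanishes on $B_kG$ for $f=g(k)+1$. So
$\beta_G(k)\leq N(g(k)+1)\nu_p(|G|)$.
\end{proof}

\section{Lower bounds}\label{sec:lower}

Throughout this section, $G$ is an abelian $p$-group of rank $r\geq1$. We show
that Morava $E$-theory of height $r$ detects the bound of Proposition
\ref{prop:abelian}.

\subsection{The skeletal filtration in Morava \texorpdfstring{$E$}{E}-theory}

Let $E$ be a Morava $E$-theory of height $r$ with finite residue field, and
choose a coordinate on its formal group over $E^0$. Write the character group
$G^\ast$ additively, and let $t_\chi\in E^0BG$ be the Euler class of
$\chi\in G^\ast$. Choose characters $\chi_1,\ldots,\chi_r$, of orders $p^{n_i}$,
which exhibit $G^\ast$ as a sum of cyclic groups. Set $t_i=t_{\chi_i}$. Then
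\[
E^0BG=E^0[[t_1,\ldots,t_r]]/([p^{n_1}](t_1),\ldots,[p^{n_r}](t_r))
\]
is a finite free $E^0$-module \cite[Section 5]{HKR}. Let
$\mathfrak a=(t_1,\ldots,t_r)$.

\begin{lemma}\label{lem:good}
There is a constant $c_1$ such that every class in $E^0BG$ which vanishes on
$B_kG$ lies in $\mathfrak a^m$ for some $m\geq(k-c_1)/2$.
\end{lemma}
\begin{proof}
Each $E^n(B_kG)$ is a finitely generated module over the compact ring $E^0$. So
there is no $\lim^1$ term, and the skeletal filtration of $E^\ast BG$ is
Hausdorff.

The Atiyah--Hirzebruch $E_2$-page $H^\ast(BG;\bbZ)\otimes E^\ast$ is a finitely
generated module over the Noetherian ring $E^\ast[t_1,\ldots,t_r]$. Here each
$t_i$ acts as a permanent cycle of filtration $2$. The associated graded of
$E^\ast BG$ is a subquotient of this module, so it too is finitely generated.
Lift a finite set of homogeneous generators to $y_1,\ldots,y_s\in E^\ast BG$,
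and let $c_1$ bound their filtrations.

Suppose that $z$ has filtration greater than $k$. Successive approximation
produces power series $f_j\in E^\ast[[t_1,\ldots,t_r]]$, with no terms of degree
less than $(k-c_1)/2$, such that $z-\sum_jf_jy_j$ has infinite filtration. Thus
$z=\sum_jf_jy_j$, and the lemma follows.
\end{proof}

\subsection{Level structures}

Let $\Omega$ be an algebraic closure of the fraction field of $E^0$. The
$p^n$-torsion points of the formal group in $\Omega$ form a group isomorphic to
$(\bbZ/p^n)^r$. Choose an embedding of $G^\ast$ in the group of all torsion
points. This defines an $E^0$-algebra map $E^0BG\rightarrow\Omega$ under which
$t_\chi$ is nonzero for all $\chi\neq0$. Let $D$ be its image. It is a complete
local domain, finite over $E^0$ and containing $E^0$, so it has dimension $r$.

The regularity statement below is Drinfeld's \cite{Dri}; see also \cite{Strick}.
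We include its proof, as the same formula computes the valuation of $p$.

\begin{lemma}\label{lem:level}
The ring $D$ is regular, with parameters $t_1,\ldots,t_r$. If $\val$ denotes the
valuation defined by the powers of its maximal ideal, then $\val(p)=d(G)/2$.
\end{lemma}
\begin{proof}
The series $[p](T)$ has Weierstrass degree $p^r$. The elements $t_\psi$ with
$p\psi=0$ are $p^r$ distinct roots of it in the domain $D$. Thus
\begin{equation}\label{eq:level}
[p](T)=u(T)\prod_{p\psi=0}(T-t_\psi)
\end{equation}
for a unit $u(T)\in D[[T]]$. Modulo $\mathfrak a$, this series is divisible by
$T^{p^r}$. The coefficients of $T^{p^i}$ in $[p](T)$ for $0\leq i<r$ generate
the maximal ideal of $E^0$. So the maximal ideal of $D$ is generated by the $r$
elements $t_i$, and $D$ is regular.

Comparing coefficients of $T$ in \eqref{eq:level} gives
\[
\val(p)=\sum_{p\psi=0,\ \psi\neq0}\val(t_\psi).
\]
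The difference $t_\chi-t_\psi$ is a unit multiple of $t_{\chi-\psi}$. So
evaluating \eqref{eq:level} at $T=t_\chi$ gives, for every nonzero
$\varphi\in pG^\ast$,
\[
\val(t_\varphi)=\sum_{p\chi=\varphi}\val(t_\chi).
\]
Add all of these equations. Each nonzero character occurs exactly once on the
right. After canceling the terms indexed by $pG^\ast$, we are left with
\[
\val(p)=\sum_{\chi\notin pG^\ast}\val(t_\chi).
\]
If $\chi=\sum a_i\chi_i$ does not lie in $pG^\ast$, then some $a_i$ is prime to
$p$. As $t_\chi\equiv\sum a_it_i$ modulo $\mathfrak a^2$, we have
$\val(t_\chi)=1$. There are $|G|-|G^p|$ such characters.
\end{proof}

\begin{prop}\label{prop:lower}
The map $E^0BG\rightarrow D$ kills transfers from proper subgroups, and sends
classes which vanish on $B_kG$ to elements of valuation at least $(k-c_1)/2$. In
particular, if $x\in F_k(G)$, then $\nu_p(x_G)\geq(k-c_1)/d(G)$.
\end{prop}
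\begin{proof}
A transfer from a proper subgroup $H$ is annihilated by $t_\chi$, for any
nonzero character $\chi$ which is trivial on $H$. It therefore vanishes in the
domain $D$. The second assertion is Lemma \ref{lem:good}.

Any $x\in A(G)$ is the sum of $x_G\cdot1$ and transfers from proper subgroups,
so its image in $D$ is the integer $x_G$. By Lemma \ref{lem:level}, this has
valuation $\nu_p(x_G)\cdot d(G)/2$.
\end{proof}

\section{Putting everything together}\label{sec:proofs}

We now return to an arbitrary finite group $G$, and prove the results stated in
the introduction.

\subsection{The filtration}\label{ssec:filtration}

\begin{proof}[Proof of Theorem \ref{thm:filtration}]
For (1), restrict to $H$ and apply Proposition \ref{prop:lower}. For (2),
combine Lemma \ref{lem:criterion} with Propositions \ref{prop:abelian} and
\ref{prop:nonabelian}. As $G$ has finitely many subgroups, $C$ and $\epsilon$
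may be chosen uniformly.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:linear}]
Suppose first that all Sylow subgroups are abelian. By Theorem
\ref{thm:filtration}(1), we may choose $c$ so that every $x\in F_{ck}(G)$ with
$k\geq1$ satisfies
\[
\nu_p(x_H)\geq k\,\nu_p(|G|)
\]
for all primes $p$ and all nontrivial $p$-subgroups $H$. We check that $x\in I^k$
one prime at a time.

By Dress's description of idempotents \cite[Chapter 1]{tD}, there is an
idempotent $\iota\in A(G)_{(p)}$ with mark $1$ at the $p$-subgroups and mark $0$
elsewhere. The idempotent $1-\iota$ lies in $I_{(p)}$, so
$(1-\iota)x\in I_{(p)}^k$. The remaining part $\iota x$ is the sum of the
elements $x_He_H$, taken over conjugacy classes of nontrivial $p$-subgroups. Each
of these is a $\bbZ_{(p)}$-multiple of $|G|^ke_H=(|G|e_H)^k\in I^k$.

Conversely, suppose that a Sylow $p$-subgroup $P$ is nonabelian. By Theorem
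\ref{thm:filtration}(2), we have $p^{j}|G|e_P\in F_k(G)$ for some $j=o(k)$. On
the other hand, $x_P\equiv x_e\pmod p$ for all $x$, so every element of $I^m$
has $P$-mark divisible by $p^m$. Thus $F_k(G)\subset I^m$ forces $m=o(k)$.
\end{proof}

\subsection{Orders}\label{ssec:orders}

Theorem \ref{thm:main} is the case $K=e$ of Theorem \ref{thm:maps}, so we prove
the latter.

\begin{proof}[Proof of Theorem \ref{thm:maps}]
By \eqref{eq:idempotent} and Frobenius reciprocity, the condition $x_H\neq0$ is
equivalent to $\theta_H\cdot\res^G_Hx\neq0$. Fix a Sylow $p$-subgroup $P$.

We begin with upper bounds. Writing $1=\sum e_H$ in $A(P)\otimes\bbQ$ gives
\[
|P|\cdot\res^G_Px=\sum_{(H)}[P:N_PH]\tr_H^P(\theta_H\cdot\res^G_Hx).
\]
The term indexed by $H$ is zero if $x_H=0$, and in particular if $H=e$.
Otherwise it is killed on $B_kP$ by $p^{\beta_H(k)}$. By Lemma \ref{lem:sylow},
applied at every prime, $x$ has finite order on $B_kG$. It also follows that (3)
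holds, and that in the other two cases
\[
\nu_p(\ord_k(x))\leq\nu_p(|G|)+\max\{\beta_H(k):H\subset P,\ x_H\neq0\}.
\]
Propositions \ref{prop:abelian} and \ref{prop:nonabelian} now give the upper
bounds in (1) and (2).

Next, let $H$ be an abelian $p$-subgroup with $x_H\neq0$. Apply Section
\ref{sec:lower} to $H$, with $r$ its rank. Modulo transfers from proper
subgroups, we may write
\[
\res^G_Hx=\sum_\varphi m_\varphi[\varphi],
\]
where $\varphi$ runs over conjugacy classes of homomorphisms $H\rightarrow K$.
As $\theta_H$ kills those transfers, some $m_\varphi$ is nonzero. By Proposition
\ref{prop:lower}, the map $E^0BK\rightarrow E^0BH\rightarrow D$ induced by $x$
is $\sum m_\varphi\varphi^\ast$.

By \cite[Theorem C]{HKR}, distinct conjugacy classes of homomorphisms
$\bbZ_p^r\rightarrow K$ determine distinct ring maps $E^0BK\rightarrow\Omega$.
Our level structure corresponds to a surjection $\bbZ_p^r\rightarrow H$, so the
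maps $\varphi^\ast\colon E^0BK\rightarrow D$ are distinct. They are therefore
linearly independent. Hence there is a class $z\in E^0BK$ for which $x^\ast z$
has nonzero image $\delta\in D$. When $K=e$, one takes $z=1$ and $\delta=x_H$.
The class $\ord_k(x)\cdot x^\ast z$ vanishes on $B_kH$, so
\[
\nu_p(\ord_k(x))\cdot\frac{d(H)}2+\val(\delta)\geq\frac{k-c_1}{2}.
\]
This is the lower bound in (1).

Finally, suppose that the nondecreasing sequence $\nu_p(\ord_k(x))$ is bounded.
Then some $p^j\res^G_Px$ vanishes on every $B_kP$. The groups of stable maps
$\Sigma B_kP_+\rightarrow BK_+$ are finite, so there is no $\lim^1$ term, and
this element vanishes on $BP_+$, the classifying space of $P$ with a disjoint
basepoint. By the Segal conjecture \cite{Car,LMM}, it vanishes in the
$I(P)$-adic completion of $A(P,K)$. Some power of $I(P)$ lies in $pA(P)$, and
$A(P,K)$ is a finitely generated free abelian group. So the completion map is
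injective, and $\res^G_Px=0$. Thus $x_H=0$ for every $p$-subgroup $H$, which
finishes the proof of (2).
\end{proof}

\appendix

\section{A finite equivariant spectrum with a vanishing line}\label{app:complex}

This appendix proves Proposition \ref{prop:complex}. The method is Smith's
\cite[Appendix C]{Rav}, and its application to lens spaces follows \cite{KL}. We
give the details, since we need to control the Steenrod action, the fixed
points, and the local system at the same time.

\subsection{Smith's idempotents}

Fix $m\geq1$. Let $\lambda$ be the partition with $\lambda_i=(p-1)(m+1-i)$ for
$1\leq i\leq m$, and $\lambda_i=0$ for $i>m$. Let $\ell$ be its size. For
$1\leq j\leq p-1$, the box in row $i$ and column $(p-1)(b-1)+j$ has hook length
$p(m+2-i-b)-j$. This is prime to $p$. So the Young symmetrizer of $\lambda$,
divided by the product of the hook lengths, is an idempotent in
$\bbZ_{(p)}[\Sigma_\ell]$.

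Write $T_m(Y)$ for the summand of $Y^{\otimes\ell}$ cut out by this idempotent.
Here $Y$ may be a graded vector space, a $p$-local spectrum, or a $p$-local
$V$-spectrum. In the last case, $V$ acts diagonally. This construction commutes
with homology and with geometric fixed points. In cohomology one obtains the
transposed idempotent, to which the next two lemmas apply equally well.

\begin{lemma}\label{lem:hook}
Let $U$ be a graded vector space over $\bbQ$ or $\bbF_p$, whose even and odd
parts have dimensions $a$ and $b$. Then $T_m(U)\neq0$ if and only if
$\lambda_{a+1}\leq b$.
\end{lemma}
\begin{proof}
Over $\bbQ$, this is the hook theorem of Berele--Regev \cite{BR}. Over $\bbF_p$,
lift $U$ to a free graded $\bbZ_{(p)}$-module. An idempotent has the same rank
modulo $p$ as it does rationally.
\end{proof}

\begin{lemma}\label{lem:free}
Let $\Lambda$ be a Hopf algebra over $\bbF_p$ on one primitive generator
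$\partial$, which is either exterior or truncated polynomial of height $p$. Let
$W=U\oplus W'$ be a graded $\Lambda$-module, with $W'$ free and $T_m(U)=0$. Then
$T_m(W)$ is free.
\end{lemma}
\begin{proof}
The module $W^{\otimes\ell}$ splits $\Sigma_\ell$-equivariantly as the sum of
$U^{\otimes\ell}$ and a module each of whose terms has a tensor factor $W'$. The
latter is free. So $T_m(W)$ is a summand of a free module over the local ring
$\Lambda$.
\end{proof}

We also need the vanishing theorem of Anderson--Davis \cite{AD} and
Miller--Wilkerson \cite{MW}. Call the Milnor basis elements $Q_i$, and $P_t^s$
with $s<t$, the \emph{differentials} of $\calA$. When $p=2$, we have
$P_t^0=Q_{t-1}$. The following weak form is enough.

\begin{theorem}\label{thm:vanishing}
Let $N$ be a finite $\calA$-module. Suppose that, for every differential of
degree less than $\delta$, the module $N$ is free over the subalgebra which that
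differential generates. Then there is a constant $c_0$ such that
$\Ext^{f,w}_\calA(N,\bbF_p)=0$ for $w<\delta f-c_0$.
\qed
\end{theorem}

\subsection{The construction}

Let $V$ be elementary abelian of rank $r$, and put $n=p^r$. Let $\rho$ be the
complex regular representation of $V$, and let
\[
L=S(\rho)/\mu_p,
\]
where $\mu_p$ acts by scalars. This is a lens space of dimension $2n-1$, with an
action of $V$. Choose $M$ such that $M\geq(p-1)p^{s+t}$ for every differential
$P_t^s$ of degree less than $2n-1$, and let $V$ act trivially on $\bbC P^M$.
Define
\[
X_1=T_m(\Sigma^\infty_+L),\qquad X_2=T_{M+1}(\Sigma^\infty_+\bbC P^M),\qquad
X=X_1\otimes X_2,
\]
where $m=n+\lfloor n/(p-1)\rfloor$. The partition used for $X_1$ satisfies
\begin{equation}\label{eq:rows}
\lambda_{n+1}\leq n<\lambda_n.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:complex}]
(1)~~The fixed set $L^V$ is the disjoint union of the circles $S(\chi)/\mu_p$,
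one for each of the $n$ characters $\chi$ of $V$. The even and odd parts of its
rational homology both have dimension $n$. By \eqref{eq:rows} and Lemma
\ref{lem:hook}, $\Phi^VX_1$ is rationally nontrivial. So is $X_2$, since the
homology of $\bbC P^M$ is even and of dimension $M+1$.

(2)~~The principal $\mu_p$-bundle $S(\rho)\rightarrow L$ is $V$-equivariant. So
the surjection $H^\ast B\mu_p\rightarrow H^\ast L$ factors through
$H^\ast(L_{\h V})$. Lifting a basis of $H^\ast L$ to $H^\ast(L_{\h V})$ defines
an equivalence from $H\bbF_p\otimes\Sigma^\infty_+L$ to a constant local system.
The claim follows by taking tensor products and retracts.

(3)~~We verify the hypothesis of Theorem \ref{thm:vanishing} for $H^\ast X$,
with $\delta=2n-1$.

First consider $Q_i$ with $i<r$. It is primitive, and it acts nontrivially on
the generator of $H^1L$. Thus $H^\ast L=U\oplus W'$, where $W'$ is free of rank
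one and the even and odd parts of $U$ both have dimension $n-1$. By
\eqref{eq:rows} and Lemma \ref{lem:hook}, $T_m(U)=0$. By Lemma \ref{lem:free},
$H^\ast X_1$ is free over the exterior algebra on $Q_i$. Hence so is $H^\ast X$.

Now consider a differential $P_t^s$ of degree less than $2n-1$, where $s\geq1$
if $p=2$. Let $R(j)$ be the Milnor basis element dual to $\xi_t^j$. Then
$P_t^s=R(p^s)$, and the coproduct of $R(j)$ is $\sum_iR(i)\otimes R(j-i)$. Put
$\varepsilon=1$ if $p=2$ and $\varepsilon=0$ otherwise, and put
$h=s-\varepsilon$. On $W=H^\ast\bbC P^M=\bbF_p[z]/(z^{M+1})$, we have
\[
R(p^\varepsilon i)(z^a)=\binom ai z^{a+i(p^t-1)},
\]
and the remaining $R(j)$ act by zero.

Define the \emph{weight} of $z^a$ to be the least nonnegative residue of $a$
modulo $p^h$. The operation $P_t^s$ preserves weight. If $0<i<p^h$ and
$\binom ai\not\equiv0\pmod p$, then Lucas's theorem shows that $z^a$ has weight
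at least $i$. As $t>h$, the operation $R(p^\varepsilon i)$ then lowers its
weight by $i$. Thus $R(j)$ strictly lowers weight for all $0<j<p^s$.

Grade $H^\ast X_1\otimes W^{\otimes\ell}$ by total weight, where $\ell$ is the
exponent used for $X_2$ and $H^\ast X_1$ is given weight $0$. The idempotent
defining $X_2$ preserves this grading. By the coproduct formula,
\[
P_t^s=\partial+(\text{terms which lower weight}),
\]
where $\partial$ is the sum of the actions of $P_t^s$ on the individual tensor
factors.

By our choice of $M$, the element $\partial^{p-1}(z^{(p-1)p^h})$ is nonzero.
Thus $W$ has a nonzero free summand over $\bbF_p[\partial]/(\partial^p)$, and a
complement has dimension at most $M$. By Lemmas \ref{lem:hook} and
\ref{lem:free}, $T_{M+1}(W)$ is free over $\bbF_p[\partial]/(\partial^p)$. Hence
so is $H^\ast X=H^\ast X_1\otimes T_{M+1}(W)$. With this action, $H^\ast X$ is
the associated graded of its weight filtration as a module over
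$\bbF_p[P_t^s]/((P_t^s)^p)$. A finitely filtered module with free associated
graded is free, so $H^\ast X$ is free over $\bbF_p[P_t^s]/((P_t^s)^p)$.

Theorem \ref{thm:vanishing} now gives $\Ext^{f,w}_\calA(H^\ast X,\bbF_p)=0$ for
$w<(2n-1)f-c_0$, as claimed.
\end{proof}

\end{document}
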